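\documentclass[10pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\e}{\varepsilon}
\newcommand{\ol}{\overline}
\newcommand{\Sac}{\Sigma_{\mathrm{ac}}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\supp}{supp}

\title{Sine kernel asymptotics beyond the microscopic scale}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bulk universality describes the Christoffel--Darboux kernel $K_n(x,x')$ of a measure $\mu$ on $\R$ when $x$ and $x'$ are a bounded number of zero spacings apart. We remove this restriction. Outside sets of vanishing density, $K_n$ is asymptotic to a sine kernel with phase $\pi\int_{x'}^xK_n(t,t)\,d\mu(t)$ on all windows shrinking to $\xi$, however slowly, if and only if $\xi$ is a Lebesgue point of positive density. More generally, a necessary and sufficient condition on the Weyl $m$-function determines how far the sine kernel extends. Where the density is positive and Dini continuous, there is no exceptional set and the error is uniform in $n$. At macroscopic distances, we obtain strong asymptotics in measure on the a.c.\ spectrum of an arbitrary compactly supported measure. No Szeg\H o condition or Stahl--Totik regularity is assumed.
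\end{abstract}

\maketitle

\section{Introduction}

All measures of orthogonality in this paper satisfy the following.

\begin{hypothesis}\label{hyp}
The probability measure $\mu$ on $\R$ is not supported on a finite set, has moments of all orders, and is determined by them.
\end{hypothesis}

Write $d\mu=f_\mu\,dx+d\mu_s$ with $\mu_s$ singular, and $\Sac=\{x\mid 0<f_\mu(x)<\infty\}$. Let $p_j$ be the orthonormal polynomials. The Christoffel--Darboux (CD) kernel and the Weyl function are
\[
K_n(z,z')=\sum_{j=0}^{n-1}p_j(z)\ol{p_j(z')},\qquad m(z)=\int\frac{d\mu(t)}{t-z}.
\]
Eichinger, Luki\'c and Simanek \cite[Theorem 1.2]{ELS} proved that if
\begin{equation}\label{nt}
\Im m(z)\to\pi f\in(0,\infty)\quad\text{as $z\to\xi\in\R$ nontangentially},
\end{equation}
then, locally uniformly in $z,z'\in\C$,
\begin{equation}\label{micro}
\lim_{n\to\infty}\frac1{K_n(\xi,\xi)}K_n\Bigl(\xi+\frac z{fK_n(\xi,\xi)},\xi+\frac{z'}{fK_n(\xi,\xi)}\Bigr)=\frac{\sin\pi(z-\ol{z'})}{\pi(z-\ol{z'})}.
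\end{equation}
This freed the theorems of Lubinsky \cite{Lub} and Totik \cite{Tot} from their global assumptions. Eichinger, Luki\'c and Woracek \cite{ELW} then proved a converse and characterized all limits with regularly varying scaling, and Bessonov \cite{Bes} estimated the rate of convergence in the Szeg\H o class on the circle.

These results concern windows which contain a bounded number of zeros of $p_n$. On longer, mesoscopic windows the phase of the sine is no longer linear, and it must be found with error $o(1)$ over an unbounded number of oscillations. For analytic exponential and Jacobi-type weights, Lambert \cite{Lam} derived such asymptotics from the Riemann--Hilbert analysis in \cite{DKMVZ,KMVV}, with a phase given by the equilibrium measure. He also noted that the other approaches to universality usually give the sine kernel only at small scales. (Mesoscopic fluctuations of linear statistics, a related question, were studied by Breuer and Duits \cite{BD}.)

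We show that the correct phase for a general measure comes from the kernel itself. Let
\[
d\nu_n(t)=K_n(t,t)\,d\mu(t),\qquad N_n(x)=\nu_n((-\infty,x]),\qquad \tau_n(\xi,\e)=\frac1\pi\int\frac{\e\,d\nu_n(t)}{(t-\xi)^2+\e^2}.
\]
Thus $\tau_n(\xi,\e)$ is the mean density of $\nu_n$ in a window of radius $\e$ around $\xi$, and its reciprocal is the mean spacing there.

\begin{definition}\label{def}
Let $\xi\in\R$ and $f>0$. Given degrees $n=n_k$ and radii $\e_k>0$, put $\tau_k=\tau_{n_k}(\xi,\e_k)$. We say that \emph{sine asymptotics hold along $(n_k,\e_k)$} if there are Borel sets $G_k\subset\R$ with
\[
\bigl|[\xi-R\e_k,\xi+R\e_k]\setminus G_k\bigr|=o(\e_k)\qquad\text{for every }R>0
\]
such that, with $X=x+z/\tau_k$ and $X'=x'+z'/\tau_k$,
\begin{equation}\label{sine}
\pi f\,(X-\ol{X'})K_n(X,X')-\sin\pi\bigl(N_n(x)-N_n(x')+z-\ol{z'}\bigr)\to0
\end{equation}
as $k\to\infty$, uniformly in $x,x'\in G_k$ and in $z,z'$ from compact subsets of $\C$.
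\end{definition}

For $x=x'$, the maximum principle turns \eqref{sine} into the microscopic limit
\begin{equation}\label{diag}
\frac f{\tau_k}K_n\Bigl(x+\frac z{\tau_k},x+\frac{z'}{\tau_k}\Bigr)\to\frac{\sin\pi(z-\ol{z'})}{\pi(z-\ol{z'})},\qquad x\in G_k.
\end{equation}
In \eqref{sine}, however, $x$ and $x'$ may be any number of spacings apart.

We call $\xi$ a Lebesgue point of $\mu$ with density $f$ if the total variation of $d\mu-f\,dx$ on $(\xi-\e,\xi+\e)$ is $o(\e)$ as $\e\downarrow0$.

\begin{theorem}\label{thmLeb}
Let $\mu$ obey Hypothesis~\ref{hyp}, let $\xi\in\supp\mu$ with $\mu(\{\xi\})=0$, and let $f\in(0,\infty)$. The following are equivalent:
\begin{enumerate}[(i)]
\item $\xi$ is a Lebesgue point of $\mu$ with density $f$.
\item Sine asymptotics hold along every sequence $(n_k,\e_k)$ with $\e_k\to0$ and $\liminf\e_k\tau_k>0$.
\end{enumerate}
In particular, for Lebesgue-a.e.\ $\xi\in\Sac$, (ii) holds with $f=f_\mu(\xi)$.
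\end{theorem}

\begin{remark}
\begin{enumerate}[(a)]
\item The condition $\liminf\e_k\tau_k>0$ only excludes windows much shorter than one spacing. Under \eqref{nt}, it holds whenever $\liminf\e_kK_{n_k}(\xi,\xi)>0$, by Lemma~\ref{local}(b). The windows may shrink arbitrarily slowly.
\item The exceptional sets cannot be omitted. Atoms may accumulate at a Lebesgue point, and $K_n(x,x)$ is bounded in $n$ at an atom, which is incompatible with \eqref{diag} when $n_k$ grows fast.
\end{enumerate}
\end{remark}

Theorem~\ref{thmLeb} and the implication \eqref{nt}$\implies$\eqref{micro} are the two extreme cases of our main result. It determines the range of validity of the sine kernel in terms of $m$. Below, $m(x+i0)$ denotes the boundary value, which exists a.e.

\begin{theorem}\label{thmMain}
Let $\e_k>0$ and $0\le y_k\le\e_k$. Let $\mu$ obey Hypothesis~\ref{hyp}, and let $\xi\in\R$ and $f>0$; all three may depend on $k$. Assume that
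\begin{equation}\label{flat}
\lim_{k\to\infty}\frac{\Im m(\xi+\e_kz)}{\pi f}=1\qquad\text{for every }z\in\C_+.
\end{equation}
Then the following are equivalent:
\begin{enumerate}[(i)]
\item The functions $t\mapsto\Im m(\xi+\e_kt+iy_k)/(\pi f)$ converge to $1$ in measure on every bounded interval.
\item Sine asymptotics hold along $(n_k,\e_k)$ for all degrees $n_k$ such that
\begin{equation}\label{adm}
\liminf\e_k\tau_k>0,\qquad\limsup y_k\tau_k<\infty.
\end{equation}
\end{enumerate}
\end{theorem}

In words, the sine kernel extends across the window, for all degrees with mean spacing at least of order $y_k$, exactly when $\mu$ looks like $f\,dx$ at resolution $y_k$ on most of the window.

\begin{remark}
\begin{enumerate}[(a)]
\item For fixed $\mu,\xi,f$ and $\e_k\to0$, \eqref{nt} implies \eqref{flat}. If $y_k=\e_k$, then (i) is automatic and (ii) gives \eqref{micro}, by Lemma~\ref{backtomicro}. The case $y_k=0$ leads to Theorem~\ref{thmLeb}.
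\item Intermediate ranges occur. Let $\mu=\sum_{j\ge1}\frac{\delta_{1/j}+\delta_{-1/j}}{2j(j+1)}$, $\xi=0$, $f=\frac12$ and $\e_k\to0$. Since $\mu((0,x])=x/2+O(x^2)$, integration by parts gives (i) when $y_k/\e_k^2\to\infty$. Otherwise (i) fails, because near $t\e_k$ the measure is asymptotically a lattice with step $t^2\e_k^2$. So for this pure point measure the sine kernel extends to windows $\e_k=o(\tau_k^{-1/2})$.
\end{enumerate}
\end{remark}

A mild local continuity assumption removes the exceptional sets.

\begin{theorem}\label{thmDini}
Let $\mu$ obey Hypothesis~\ref{hyp}. Suppose that on an open interval $I$ it is absolutely continuous, with a positive density whose modulus of continuity $\phi$ obeys $\int_0^1\phi(t)\,dt/t<\infty$. Then for every compact interval $J\subset I$,
\[
\lim_{\delta\downarrow0}\ \sup_{n\ge1}\ \sup_{\substack{x,x'\in J\\|x-x'|\le\delta}}\Bigl|\pi(x-x')\sqrt{f_\mu(x)f_\mu(x')}\,K_n(x,x')-\sin\pi\bigl(N_n(x)-N_n(x')\bigr)\Bigr|=0.
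\]
\end{theorem}

There remain points at a macroscopic distance. Here the answer involves the Jacobi parameters, defined by
\begin{equation}\label{rec}
zp_j=a_jp_{j-1}+b_{j+1}p_j+a_{j+1}p_{j+1},
\end{equation}
but only through their right limits. Let $m_n^+$ be the Weyl function for the parameters $(a_{n+j},b_{n+j})_{j\ge1}$, and let $m_n^-=p_n/(a_np_{n-1})$. Both map $\C_+$ to $\C_+$.

Suppose that $\supp\mu$ is compact and $|\Sac|>0$. Then the parameters are bounded, and $\inf a_n>0$ by a theorem of Dombrowski \cite{Dom}. Every unbounded sequence of degrees has a subsequence $n_k\to\infty$ such that
\begin{equation}\label{right}
a_{n_k+j}\text{ and }b_{n_k+j}\text{ converge for every }j\in\mathbb Z.
\end{equation}
Then $m_{n_k}^\pm$ converge locally uniformly to functions $m^\pm:\C_+\to\C_+$ which depend only on these limits. Put
\[
F(z)=\Im\int_z^{z+i\infty}\frac{(m^+)'(u)\,du}{m^+(u)+m^-(u)},\qquad
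\Psi(z)=\frac{e^{iF(z)}}{\sqrt{\pi\Im m^+(z)}}\binom{m^+(z)}{-1}.
\]

\begin{theorem}\label{thmMacro}
Let $\mu$ be a compactly supported probability measure with $|\Sac|>0$, and let $n=n_k\to\infty$ obey \eqref{right}. As $y\downarrow0$, $\Psi(x+iy)$ converges in measure on $\Sac$ to a function $\Psi(x)$. With $U_n(x)=\Im\bigl(e^{-i\pi\nu_n((x,\infty))}\Psi(x)\bigr)$,
\begin{align}
\sqrt{f_\mu(x)}\binom{p_n(x)}{a_np_{n-1}(x)}-U_n(x)&\to0,\label{macrop}\\
(x-x')\sqrt{f_\mu(x)f_\mu(x')}\,K_n(x,x')-\det\bigl(U_n(x),U_n(x')\bigr)&\to0,\label{macroK}
\end{align}
in measure on $\Sac$ and on $\Sac\times\Sac$, respectively. The convergence is uniform for $x,x'$ in any interval $J$ as in Theorem~\ref{thmDini}.
\end{theorem}

\begin{corollary}\label{corNevai}
Suppose that $a_n\to1$ and $b_n\to0$. Write $x=2\cos\theta$ and $x'=2\cos\theta'$ with $\theta,\theta'\in(0,\pi)$. Then, in measure on $\Sac$,
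\[
\sqrt{\pi f_\mu(x)\sin\theta}\;p_n(x)=\cos\Bigl(\pi\int_x^\infty K_n(t,t)\,d\mu(t)+\frac\theta2-\frac\pi4\Bigr)+o(1),
\]
and, in measure on $\Sac\times\Sac$, $\pi(x-x')\sqrt{f_\mu(x)f_\mu(x')}\,K_n(x,x')$ equals
\[
\frac{\sin\frac{\theta+\theta'}2\,\sin\pi(N_n(x)-N_n(x'))+\sin\frac{\theta-\theta'}2\,\cos\pi(N_n(x)+N_n(x'))}{\sqrt{\sin\theta\sin\theta'}}+o(1).
\]
\end{corollary}

By the Denisov--Rakhmanov theorem \cite[Theorem 1.4.2]{Sim}, this applies to every measure with essential support $[-2,2]$ and $f_\mu>0$ a.e.\ there. Szeg\H o's classical formula \cite[Chapter XII]{Sze} expresses the phase through the conjugate function of $\log f_\mu$, and so it needs the Szeg\H o condition. For a.e.\ positive weights on an interval, the amplitude of the oscillations was found by M\'at\'e, Nevai and Totik \cite{MNT}. The contribution of Corollary~\ref{corNevai} is the phase.

Our proofs rest on two facts. The first is that if $m$ is nearly constant on most of a window, then so is $m_n^+$, uniformly in $n$. The underlying comparison of $m_n^+$ with the conjugate of an analytic function goes back to Breimesser and Pearson \cite{BP} and was developed by Remling \cite{Rem}. Related estimates for Schur iterates are due to Khrushchev \cite{Khr} and, in the Szeg\H o class, to Bessonov and Denisov \cite{BesDen}. The second fact is an identity by which the variation of $m_n^+$ controls the difference between $\pi N_n$ and the phase of the Weyl solution.

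Section~\ref{secWeyl} contains the identities. The two implications of Theorem~\ref{thmMain} are proved in Sections~\ref{secSuff} and~\ref{secNec}; at the microscopic level we use the rescaling method of \cite{ELS}. Theorems~\ref{thmDini} and~\ref{thmMacro} are proved in Section~\ref{secUnif}.

\section{Weyl solutions and their phase}\label{secWeyl}

\subsection{Preliminaries}
We use standard facts from \cite{Akh,Sim}. Put $a_0=1$ and $p_{-1}=0$, and let $q_j$ solve \eqref{rec} with $q_{-1}=-1$, $q_0=0$. If $u,\tilde u$ solve \eqref{rec} at $z,\tilde z$, their Wronskian obeys
\begin{equation}\label{green}
W_n(u,\tilde u):=a_n(u_n\tilde u_{n-1}-u_{n-1}\tilde u_n)=W_0(u,\tilde u)+(z-\tilde z)\sum_{j=0}^{n-1}u_j\tilde u_j.
\end{equation}
In particular, $(z-\ol{z'})K_n(z,z')=W_n(p(z),p(\ol{z'}))$. The Weyl solution $\psi_j=q_j+mp_j$ satisfies
\[
\psi_j(z)=\int\frac{p_j(t)}{t-z}\,d\mu(t)\quad(j\ge0),\qquad m_n^+=-\frac{\psi_n}{a_n\psi_{n-1}}.
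\]
For $z\in\C_+$, the image of $\C_+$ under
\begin{equation}\label{disk}
\zeta\mapsto-\frac{q_n(z)+\zeta a_nq_{n-1}(z)}{p_n(z)+\zeta a_np_{n-1}(z)}
\end{equation}
is the Weyl disk. It contains $m(z)$ and has diameter $1/(K_n(z,z)\Im z)$. Determinacy implies that polynomials are dense in $L^2(\mu)$, and that $\sum_j(p_j(x)^2+q_j(x)^2)=\infty$ and $K_n(x,x)\uparrow1/\mu(\{x\})$ for all $x\in\R$.

We write $d\omega_z(t)=\frac{\Im z}{\pi|t-z|^2}\,dt$ for harmonic measure in $\C_+$, and $u^\#(z)=\ol{u(\bar z)}$. Functions on $\C_+$ are evaluated on $\R$ as normal limits.

\subsection{The phase}
Since $-a_n\psi_{n-1}=\prod_{j<n}(-a_{j+1}m_j^+)$, we may define on $\C_+$
\[
L_n(z)=\int\log(z-t)\,d\nu_n(t),\qquad Y_n=-a_n\psi_{n-1}e^{L_n},\qquad F_n=\Im L_n+\sum_{j=0}^{n-1}\arg(-m_j^+),
\]
with principal branches. Then $F_n$ is a bounded harmonic branch of $\arg Y_n$. As $\nu_n(\R)=n$ and $m_j^+(z)\sim-1/z$, we have $F_n(x+iy)\to0$ as $y\to\infty$.

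\begin{lemma}\label{phase}
For $n\ge1$,
\begin{equation}\label{dY}
\frac{Y_n'}{Y_n}=-\frac{(m_n^+)'}{m_n^++m_n^-},\qquad\text{and hence}\qquad|\nabla F_n|=\Bigl|\frac{Y_n'}{Y_n}\Bigr|\le\frac{|(m_n^+)'|}{\Im m_n^+}.
\end{equation}
If $x\in\R$ and $m(x)$ exists in $\C_+$, then $m_n^+(x)\in\C_+$ and $F_n(x)$ exist, and
\begin{equation}\label{exact}
\sqrt{\Im m(x)}\binom{p_n(x)}{a_np_{n-1}(x)}=\Im\left[\frac{e^{i(F_n(x)-\pi\nu_n((x,\infty)))}}{\sqrt{\Im m_n^+(x)}}\binom{m_n^+(x)}{-1}\right].
\end{equation}
\end{lemma}

\begin{proof}
Since $p_j(t)$ is orthogonal to $(p_j(t)-p_j(z))/(t-z)$, we have $L_n'=-\sum_{j<n}p_j\psi_j$. By \eqref{green},
\[
1+(u-z)\sum_{j<n}\psi_j(u)p_j(z)=W_n(\psi(u),p(z))=-a_n^2\psi_{n-1}(u)p_{n-1}(z)\bigl(m_n^+(u)+m_n^-(z)\bigr).
\]
The logarithmic derivative in $u$ at $u=z$ gives $-L_n'=\psi_{n-1}'/\psi_{n-1}+(m_n^+)'/(m_n^++m_n^-)$, which is \eqref{dY}.

At the point $x$, the identity $W_n(\psi,\ol\psi)=W_0(\psi,\ol\psi)=-2i\Im m$ shows that $\psi_{n-1}\ne0$ and $|a_n\psi_{n-1}|^2\Im m_n^+=\Im m$, for every $n$. Moreover $x$ is not an atom, so $\Im L_n(x)=\pi\nu_n((x,\infty))$. Thus we know the modulus and the argument of $-a_n\psi_{n-1}(x)$. Taking imaginary parts in $(\psi_n,a_n\psi_{n-1})=-a_n\psi_{n-1}\cdot(m_n^+,-1)$ and using $\Im\psi_j=p_j\Im m$ gives \eqref{exact}.
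\end{proof}

For $\zeta\in\C_+$, define the Schur function
\[
\sigma=\frac{m_n^+-\zeta}{m_n^+-\bar\zeta}.
\]
The next lemma says that $F_n$ is nearly constant when $\sigma$ is small.

\begin{lemma}\label{stop}
Let $z\in\C_+$, $h\ge0$ and $\delta^2=\int|\sigma(t+ih)|^2d\omega_z(t)$. For every $\lambda>0$,
\[
\omega_z\{t\mid|F_n(t+ih)-F_n(z+ih)|>\lambda\}\le4\delta^2(1+\lambda^{-2}).
\]
\end{lemma}

\begin{proof}
Run a planar Brownian motion $Z_t$ from $z+ih$ until the time $T$ when it hits $\R+ih$. Then $\sigma(Z_t)$ and $F_n(Z_t)$ are bounded martingales, whose terminal values are the boundary values at $Z_T$. Let $S$ be the minimum of $T$ and the first time when $|\sigma(Z_t)|\ge\frac12$. By Doob's inequality, $\mathbb P(S<T)\le4\delta^2$. Before time $S$, \eqref{dY} gives $|\nabla F_n|\le2|\sigma'|/(1-|\sigma|^2)\le\frac83|\sigma'|$. By It\^o's isometry,
\[
\mathbb E|F_n(Z_S)-F_n(Z_0)|^2\le\frac{64}9\,\mathbb E\int_0^S|\sigma'(Z_t)|^2dt=\frac{32}9\,\mathbb E|\sigma(Z_S)-\sigma(Z_0)|^2\le4\delta^2.
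\]
Chebyshev's inequality completes the proof.
\end{proof}

\subsection{Transfer matrices in disk coordinates}\label{subDisk}
Fix $n\ge1$ and $\eta,\zeta\in\C_+$. For a sequence $u$, put
\[
[u]_+=\frac{u_n+\zeta a_nu_{n-1}}{\sqrt{2\Im\zeta}},\qquad[u]_-=\frac{u_n+\bar\zeta a_nu_{n-1}}{\sqrt{2\Im\zeta}},
\]
so that $W_n(u,\tilde u)=i([u]_+[\tilde u]_--[u]_-[\tilde u]_+)$. Define
\[
s=\frac{m-\eta}{m-\bar\eta},\qquad v_j=\frac{i(q_j+\bar\eta p_j)}{\sqrt{2\Im\eta}},\qquad A=[v]_+,\qquad B=[v]_-,\qquad g=\frac BA.
\]
The functions $A,B$ are polynomials, and $[v^\#]_+=B^\#$, $[v^\#]_-=A^\#$. Since $W_0(v,\bar v)=i$, \eqref{green} gives
\begin{equation}\label{AB}
2a_n\Im(v_n\ol{v_{n-1}})=|A|^2-|B|^2=1+2\Im z\sum_{j<n}|v_j|^2.
\end{equation}
Hence $AA^\#-BB^\#=1$, and on $\C_+\cup\R$ we have $|A|\ge1$ and $|g|<1$. Also, for any prescribed $z_0\in\C_+$ we can arrange $g(z_0)=0$, because by \eqref{AB} the equation $\bar\zeta=-v_n(z_0)/(a_nv_{n-1}(z_0))$ defines a point $\zeta\in\C_+$.

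From $\sqrt{2\Im\eta}\,p=v+v^\#$ we obtain, with $E=A+B^\#$,
\begin{equation}\label{KE}
2\Im\eta\,(X-\ol{X'})K_n(X,X')=i\bigl(E(X)E^\#(\ol{X'})-E^\#(X)E(\ol{X'})\bigr).
\end{equation}
From $\psi=i\sqrt{2\Im\eta}\,(v^\#+sv)/(1-s)$ we obtain
\begin{equation}\label{sigma}
\sigma=\frac{[\psi]_+}{[\psi]_-}=\frac{B^\#+sA}{A^\#+sB}
\end{equation}
and $A[\psi]_--B[\psi]_+=i\sqrt{2\Im\eta}/(1-s)$. As $[\psi]_-=-ia_n\psi_{n-1}\sqrt{2\Im\zeta}/(1-\sigma)$, the last identity can be written as
\begin{equation}\label{star}
A\,e^{-L_n}Y_n=\sqrt{\frac{\Im\eta}{\Im\zeta}}\;\frac{1-\sigma}{(1-s)(1-g\sigma)}.
\end{equation}
On the real line, for every $u\in\C$ with $|u|\le1$,
\begin{equation}\label{conj}
\left|\frac{\bar B+uA}{\bar A+uB}-\bar g\right|=\frac{|u|}{|A||\bar A+uB|}\le\frac{|u|}{|A|(|A|-|B|)}\le2|u|.
\end{equation}

Finally, for $x\in\R$ and $X\in\C$ let
\[
\kappa_n(x)=\sum_{j<n}|v_j(x)|^2,\quad\alpha(X)=1-i(X-x)\sum_{j<n}v_j(X)\ol{v_j(x)},\quad\beta(X)=i(X-x)\sum_{j<n}v_j(X)v_j(x).
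\]
These do not depend on $\zeta$, and $\kappa_n(x)\ge\frac12K_n(x,x)\Im\eta$. Taking Wronskians with $v(x)$ and $\ol{v(x)}$ shows that $v_j(X)=\alpha(X)v_j(x)+\beta(X)\ol{v_j(x)}$ for $j=n-1,n$. Therefore
\begin{equation}\label{expand}
A(X)=\alpha(X)A(x)+\beta(X)\ol{B(x)},\qquad B(X)=\alpha(X)B(x)+\beta(X)\ol{A(x)}.
\end{equation}

\section{Sine asymptotics from limits of $\Im m$ in measure}\label{secSuff}

We first record what we need at the microscopic scale. We use the continuity of the de Branges correspondence in the following form \cite[Theorem 3.1 and Example 2.3]{ELS}. If the Weyl functions of trace-normalized canonical systems on $[0,\infty)$ converge locally uniformly to $i$, then their Hamiltonians obey $\int_0^TH\to\frac T2I_2$ locally uniformly in $T$, and their matrix kernels converge to
\begin{equation}\label{free}
\frac{\bigl(\cos\frac{T(\ol{z'}-z)}2-1\bigr)\mathsf j+\sin\frac{T(\ol{z'}-z)}2\,I_2}{\ol{z'}-z},\qquad\mathsf j=\begin{pmatrix}0&-1\\1&0\end{pmatrix},
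\end{equation}
locally uniformly in $(T,z,z')$.

\begin{lemma}\label{local}
Let $\mu$, $\eta\in\C_+$, $x\in\R$, $r>0$ and $n$ depend on $k$, and suppose that $s(x+z/r)\to0$ locally uniformly in $z\in\C_+$.
\begin{enumerate}[(a)]
\item If $\kappa_n(x)/r$ is bounded, then $\alpha(x+z/r)-e^{-i\kappa_n(x)z/r}\to0$ and $\beta(x+z/r)\to0$ locally uniformly in $z\in\C$.
\item If $\kappa_n(x)\ge tr$ with a fixed $t>0$, then $\liminf\nu_n((x-\frac1r,x+\frac1r))\ge2t/\pi$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the row vectors $e_j=(p_j\Im\eta,\ q_j+p_j\Re\eta)/\sqrt{\Im\eta}$. By \cite[Sections 2.3, 4, 5]{ELS}, the function $(m(x+z/r)-\Re\eta)/\Im\eta$ is the Weyl function of a trace-normalized canonical system with the following properties. Its Hamiltonian is a constant matrix of rank one between consecutive points $T_l=2\kappa_l(x)/r$, and its matrix kernel at $T_l$ is
\[
\mathcal K_l(z,z')=\frac1r\sum_{j<l}e_j(x+z'/r)^*e_j(x+z/r).
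\]
These Weyl functions tend to $i$. So, when $T_l$ is bounded, $\mathcal K_l$ differs by $o(1)$ from \eqref{free} with $T=T_l$.

We have $v_j=e_ju$ with $u=(1,i)^\top/\sqrt2$. Thus $\alpha(x+z/r)=1-iz\,u^*\mathcal K_n(z,0)u$ and $\beta(x+z/r)=iz\,u^\top\mathcal K_n(z,0)u$. Since $u^*\mathsf ju=-i$ and $u^\top u=u^\top\mathsf ju=0$, (a) follows.

For (b), fix $0<t'<t$. The limiting Hamiltonian has rank two, so the gaps between the $T_l$ tend to zero on bounded sets. Hence we can choose $l\le n$ with $\kappa_l(x)/r\to t'$. The upper left entry of $\mathcal K_l$ shows that $\frac{\Im\eta}rK_l(x+z/r,x+z/r)\to t'$ uniformly for $z\in[-1,1]$. Convergence of the Weyl functions gives $\frac r{\Im\eta}\mu((x-\frac1r,x+\frac1r))\to2/\pi$. So $\nu_l((x-\frac1r,x+\frac1r))\to2t'/\pi$, and $\nu_n\ge\nu_l$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmMain}, (i)$\implies$(ii)]
An affine change of variable, which replaces $f$ by $\e_kf$, reduces the theorem to the case $\xi=0$, $\e_k=1$. We drop the index $k$ from $n,y,\tau$, and write $\omega=\omega_i$ and $\kappa=\kappa_n(x)$. By \eqref{adm}, we may assume that $\tau\ge c>0$ and that $y\tau$ is bounded. We take $\eta=\Re m(i)+i\pi f$, and choose $\zeta$ so that $g(i)=0$. By \eqref{flat}, $s\to0$ locally uniformly on $\C_+$.

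For functions of $x\in\R$, the symbol $o(1)$ will mean convergence to zero in $\omega$-measure. If they also depend on $z\in\C$, it refers to the supremum over each compact set of $z$.

\emph{Step 1: Lemma~\ref{local} applies at most points.}
Write $(m(x+iy)-\Re\eta)/\Im\eta=u_1+iu_2$. Then $u_2=1+o(1)$ by (i), and
\[
\Re(1-s(x+iy))=\frac{2(1+u_2)}{u_1^2+(1+u_2)^2}\le\frac2{1+u_2}\le2.
\]
The $\omega$-integral of the left side is $\Re(1-s(i+iy))\to1$, and that of $2/(1+u_2)$ also tends to $1$. This forces $u_1=o(1)$. Hence $s(\cdot+iy)\to0$ in $L^2(\omega)$, that is, $s(z+iy)/(z+i)\to0$ in $H^2(\C_+)$.

The vertical maximal function $M_k$ of $s(z+iy)/(z+i)$ therefore tends to zero in $L^2(\R)$. Choose $\delta_k\downarrow0$ so slowly that the sets $G_k^0=\{x\mid|x|\le1/\delta_k,\ M_k(x)\le\delta_k^2\}$ obey $\omega(G_k^0)\to1$. Then $s(x+it)\to0$ uniformly for $x\in G_k^0$ and $y<t\le1/\delta_k$. If $r=\Lambda\tau$ with fixed $\Lambda>0$, this shows that $s(x+z/r)\to0$ on a fixed segment of the imaginary axis. By Montel's theorem and the identity theorem,
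\begin{equation}\label{G0}
\sup_{x\in G_k^0}|s(x+z/r)|\to0\quad\text{locally uniformly in }z\in\C_+.
\end{equation}
Lemma~\ref{local} holds for arbitrary sequences of points, so its conclusions are uniform in $x\in G_k^0$.

\emph{Step 2: $\kappa/\tau$ is bounded in measure.}
Let $r=\Lambda\tau$ with $\Lambda\ge1/c$. For large $k$, Lemma~\ref{local}(b) gives $\nu_n((x-\frac1r,x+\frac1r))\ge\frac12$ for all $x\in G_k^0$ with $\kappa\ge r$. By Fubini's theorem,
\[
\omega\{x\in G_k^0\mid\kappa\ge\Lambda\tau\}\le2\int\omega\bigl((t-\tfrac1r,t+\tfrac1r)\bigr)\,d\nu_n(t)\le\frac{12\tau}r=\frac{12}\Lambda.
\]
Since $\Lambda$ is arbitrary, Lemma~\ref{local}(a) with $r=\tau$ now gives
\begin{equation}\label{ab}
\alpha(x+z/\tau)=e^{-i\kappa z/\tau}+o(1),\qquad\beta(x+z/\tau)=o(1).
\end{equation}

\emph{Step 3: $\sigma$ and $g$ are small.}
By \eqref{G0}, we can choose $h=h_k>0$ with $h\tau\to0$ so slowly that $s(X)=o(1)$ for $X=x+ilh$, $l=1,2$. Note that $h\to0$ and $h\kappa=o(1)$. By \eqref{sigma} and \eqref{expand},
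\[
\sigma(X)=\frac{\ol{B(x)}+uA(x)}{\ol{A(x)}+uB(x)},\qquad u=\frac{\beta^\#(X)+s(X)\alpha(X)}{\alpha^\#(X)+s(X)\beta(X)},
\]
and $u=o(1)$ by \eqref{ab}. By \eqref{conj} and bounded convergence, $\sigma(\cdot+ilh)-\bar g\to0$ in $L^2(\omega)$. The two terms are orthogonal, because
\[
\int\sigma(x+ilh)g(x)\,d\omega(x)=\sigma(i+ilh)g(i)=0.
\]
Consequently
\begin{equation}\label{small}
g\to0\quad\text{and}\quad\sigma(\cdot+ilh)\to0\quad\text{in }L^2(\omega),\qquad l=1,2.
\end{equation}
In particular, $\sigma\to0$ locally uniformly on $\C_+$. On $\R$ we have $|A|^{-2}=1-|g|^2$, so $|A(x)|=1+o(1)$ and $B(x)=o(1)$. By \eqref{expand} and \eqref{ab},
\begin{equation}\label{Aloc}
A(x+z/\tau)=e^{-i\kappa z/\tau}A(x)+o(1),\qquad B(x+z/\tau)=o(1).
\end{equation}

\emph{Step 4: $\kappa/\tau=\pi+o(1)$.}
Let $\gamma=\log|A|\ge0$, and let $\dot\gamma=-\Im(A'/A)$ be its vertical derivative. The zeros of the polynomial $A$ lie in the lower half-plane, so $\dot\gamma\ge0$, and both functions are the Poisson integrals of their boundary values. As for any positive harmonic function on $\C_+$, $\gamma(x+it)/t$ is nonincreasing in $t$.

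Take the logarithmic derivative of \eqref{star} at $i$. Since $s,\sigma\to0$ locally uniformly, the right side contributes $o(1)$, and so does $Y_n$ by \eqref{dY}. As $-\Im L_n'(i)=\pi\tau$,
\begin{equation}\label{gam}
\gamma(i)\ge\dot\gamma(i)=\pi\tau+o(1).
\end{equation}
In particular, $\gamma(i)$ is bounded away from zero. Let $\Gamma$ be a subsequential limit of $\gamma/\gamma(i)$ on $\C_+$. For $t>0$ we have $\gamma(x+it)-\gamma(x)\ge0$ and
\[
\int\bigl(\gamma(x+it)-\gamma(x)\bigr)\,d\omega(x)=\gamma(i+it)-\gamma(i)\le t\gamma(i).
\]
Since $\gamma(x)=o(1)$, Fatou's lemma gives $\int\Gamma(x+it)\,d\omega(x)\le t$. Letting $t\downarrow0$ shows that the measure on $\R$ in the Herglotz representation of $\Gamma$ vanishes. Thus $\Gamma(z)=\Im z$. It follows that $\dot\gamma(i)/\gamma(i)\to1$, and by \eqref{gam}, $\gamma(z)/\tau\to\pi\Im z$ locally uniformly on $\C_+$.

Now use \eqref{Aloc} at $z=ic$, recalling that $c/\tau\le1$:
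\[
\frac{c\kappa}\tau+o(1)=\gamma\Bigl(x+\frac{ic}\tau\Bigr)\ge\frac c\tau\gamma(x+i)=c\pi+o(1).
\]
Differentiating \eqref{expand} at $X=x$ gives $|\dot\gamma(x)-\kappa|\le|g(x)|\kappa$. Hence $\dot\gamma(x)/\tau=\kappa/\tau+o(1)\ge\pi+o(1)$. But $\dot\gamma/\tau$ is nonnegative, and its $\omega$-integral tends to $\pi$ by \eqref{gam}. Therefore $\dot\gamma(x)/\tau=\pi+o(1)$, and the same holds for $\kappa/\tau$.

\emph{Step 5: the phase.}
Let $V=\Im L_n$, so that $V(x)=\pi(n-N_n(x))$ except at atoms. By \eqref{small} and Lemma~\ref{stop}, $F_n(x+ilh)=F_n(i+ilh)+o(1)$. By \eqref{Aloc}, $A(x+ilh)=A(x)+o(1)$. Taking arguments in \eqref{star} at $x+ilh$, we find
\begin{equation}\label{argA}
\arg A(x)\equiv V(x+ilh)-F_n(i+ilh)+o(1)\pmod{2\pi},\qquad l=1,2.
\end{equation}
Since $|L_n''(x+it)|\le\pi\tau_n(x,t)/t$,
\[
|V(x)-2V(x+ih)+V(x+2ih)|\le\int_0^{2h}t\,|L_n''(x+it)|\,dt\le\pi\int_0^{2h}\tau_n(x,t)\,dt.
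\]
Moreover $\int\tau_n(x,t)\,d\omega(x)=\tau_n(0,1+t)\le(1+t)\tau$. So the right side has $L^1(\omega)$ norm $O(h\tau)$, which tends to zero. Subtracting \eqref{argA} with $l=2$ from twice \eqref{argA} with $l=1$, we get real constants $c_k$ such that
\[
A(x)=e^{i(c_k-\pi N_n(x))}+o(1).
\]
Together with \eqref{Aloc} and Step 4, this yields
\[
E(x+z/\tau)=e^{i(c_k-\pi N_n(x)-\pi z)}+o(1).
\]
By a diagonal argument, there are sets $G_k$ with $\omega(G_k)\to1$ on which the error tends to zero uniformly, for $z$ in any compact set. Substituting into \eqref{KE} gives \eqref{sine}.
\end{proof}

\section{Limits of $\Im m$ from sine asymptotics}\label{secNec}

\begin{proof}[Proof of Theorem~\ref{thmMain}, (ii)$\implies$(i)]
We keep the normalization $\xi=0$, $\e_k=1$ and the same $\eta$. If $y_k=0$, replace it by a positive number so small that $\Im m(\cdot+iy_k)/f$ changes by at most $1/k$ outside a set of $\omega$-measure $1/k$. This preserves (ii) and does not affect (i). So assume $0<y=y_k\le1$, and fix $\Lambda\ge1$.

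\emph{Choice of degrees.} The numbers $\tau_n(0,1)$ increase with $n$ from $0$, in steps of at most $1/\pi$. If they reach $\Lambda/y$, let $n=n_k$ be the first degree at which they do; then $\Lambda\le y\tau\le\Lambda+1$. Otherwise, use determinacy to choose $n$ so large that $\kappa_n(0)\ge1$ and that $yfK_n(x,x)\ge\Lambda$ outside a set of $\omega$-measure $1/k$. In this second case $y\tau\le\Lambda$, and $\tau$ is bounded away from zero by Lemma~\ref{local}(b) with $x=0$, $r=1$.

Thus \eqref{adm} holds, and we have sine asymptotics on sets $G_k$ with $\omega(G_k)\to1$. Using \eqref{diag} in the first case, we see that in both cases
\begin{equation}\label{large}
\omega\{x\mid yfK_n(x,x)\ge\Lambda/2\}\to1.
\end{equation}

\emph{A comparison function.} Pick $x_1\in G_k$, put $x_2=x_1-1/(2\tau)$, and let
\[
S_l(x)=\pi f\,W_n(p(x),p(x_l)),\qquad l=1,2.
\]
By \eqref{sine}, $S_1^2+S_2^2\to1$ uniformly on $G_k$, and $d:=S_2(x_1)\to1$. The Pl\"ucker identity for $2\times2$ determinants reads
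\[
S_1(x)S_2(x')-S_2(x)S_1(x')=d\,\pi f\,W_n(p(x),p(x')).
\]
Since $S_1,S_2$ are real linear combinations of $p_n,p_{n-1}$, it follows for large $k$ that
\[
S_2-iS_1=\lambda(p_n+\zeta a_np_{n-1})\qquad\text{with}\qquad|\lambda|^2\Im\zeta=d\pi f>0.
\]
Let $\tilde m(z)$ be the value of \eqref{disk} at this $\zeta$. It is a rational Herglotz function, and on $\R$,
\[
\Im\tilde m=\frac{\Im\zeta}{|p_n+\zeta a_np_{n-1}|^2}=\frac{d\pi f}{S_1^2+S_2^2}.
\]
Hence $\Im\tilde m(x+iy)\ge\pi f(1-o(1))\,\omega_{x+iy}(G_k)$, uniformly in $x$. Here $\omega_{x+iy}(G_k)\to1$ in $\omega$-measure, because
\[
\int\omega_{x+iy}(\R\setminus G_k)\,d\omega(x)=\omega_{i+iy}(\R\setminus G_k)\le2\omega(\R\setminus G_k).
\]

\emph{Conclusion.} Both $m(x+iy)$ and $\tilde m(x+iy)$ lie in the Weyl disk. The $p_j$ have real zeros, so $K_n(x+iy,x+iy)\ge K_n(x,x)$. Thus the diameter of the disk is at most $2f/\Lambda$ on the set in \eqref{large}. Therefore
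\[
\omega\{x\mid\Im m(x+iy)\ge\pi f(1-1/\Lambda)\}\to1
\]
for every $\Lambda\ge1$. On the other hand, $\Im m(\cdot+iy)/(\pi f)$ is nonnegative, and its $\omega$-integral $\Im m(i+iy)/(\pi f)$ tends to $1$ by \eqref{flat}. So it converges to $1$ in $L^1(\omega)$, which proves (i).
\end{proof}

To deduce Theorem~\ref{thmLeb}, we relate Definition~\ref{def} to \eqref{micro}.

\begin{lemma}\label{backtomicro}
Fix $\mu$, $f$, and $\xi\in\supp\mu$ with $\mu(\{\xi\})=0$. Suppose that sine asymptotics hold whenever $\e_k\to0$ and $\e_k\tau_k$ stays in a compact subset of $(0,\infty)$. Then \eqref{micro} holds, and $K_{n+1}(\xi,\xi)/K_n(\xi,\xi)\to1$.
\end{lemma}

\begin{proof}
The function $\e\mapsto\e\tau_n(\xi,\e)$ increases continuously from $0$ to $n/\pi$. For each neighborhood $I$ of $\xi$, density of polynomials gives $\nu_n(I)\uparrow\dim L^2(I,\mu)=\infty$. So, given $\Lambda>0$, there are $\e_n\to0$ with $\e_n\tau_n(\xi,\e_n)=\Lambda$ for all large $n$. The sets $G_n$ then contain points at distance $O(1/\tau_n(\xi,\e_n))$ from $\xi$. Shifting $z$ and $z'$, we may take $x=\xi$ in \eqref{diag}. This gives $fK_n(\xi,\xi)\sim\tau_n(\xi,\e_n)$ and \eqref{micro}.

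Since $\Lambda\le\e_n\tau_{n+1}(\xi,\e_n)\le\Lambda+1/\pi$, the same argument gives $fK_{n+1}(\xi,\xi)\sim\tau_{n+1}(\xi,\e_n)$. Thus $\limsup K_{n+1}(\xi,\xi)/K_n(\xi,\xi)\le1+1/(\pi\Lambda)$, and $\Lambda$ is arbitrary.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmLeb}]
At a Lebesgue point, \eqref{nt} holds by Fatou's theorem, and $f_\mu(\xi+\e_kt)\to f$ locally in measure whenever $\e_k\to0$. So (ii) follows from Theorem~\ref{thmMain} with $y_k=0$.

Conversely, assume (ii). By \cite[Theorem 1.1]{ELW}, the two conclusions of Lemma~\ref{backtomicro} imply that $\mu((\xi-\e,\xi))/\e$ and $\mu([\xi,\xi+\e))/\e$ both tend to $f$ as $\e\downarrow0$. By Fatou's theorem, \eqref{nt} holds. Theorem~\ref{thmMain} with $y_k=0$ now shows that $f_\mu(\xi+\e t)\to f$ locally in measure as $\e\downarrow0$. The total variation of $d\mu-f\,dx$ on $I=(\xi-\e,\xi+\e)$ therefore equals
\[
\mu(I)-2\e f+2\int_I(f-f_\mu)_+\,dx=o(\e).
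\]
The last assertion of the theorem follows from the Lebesgue differentiation theorem.
\end{proof}

\section{Uniform estimates and macroscopic asymptotics}\label{secUnif}

Let $\rho(u,u')=|u-u'|/|u-\ol{u'}|$ be the pseudohyperbolic metric on $\C_+$; the formula gives $1$ if exactly one of the points is real. For $z\in\C_+$, $n\ge0$ and $f>0$, define nonnegative quantities by
\begin{align*}
\Omega_n(z)^2&=\int\rho\bigl(m_n^+(t),m_n^+(z)\bigr)^2d\omega_z(t),\\
H_f(z)^2&=\int\Bigl(\sqrt{f_\mu/f}-1\Bigr)^2d\omega_z+\frac1{\pi f}\int\frac{\Im z\,d\mu_s(t)}{|t-z|^2}.
\end{align*}

\begin{lemma}\label{osc}
For all $n$, $z$ and $f$, we have $\Omega_n(z)\le4\Omega_0(z)\le20H_f(z)$.
\end{lemma}

\begin{proof}
In Section~\ref{subDisk}, take $\eta=m(z)$ and choose $\zeta$ with $g(z)=0$. With norms in $L^2(\omega_z)$, we have $\Omega:=\Omega_0(z)=\|s\|$. The functions $\sigma$ and $\bar g$ are orthogonal, so \eqref{sigma} and \eqref{conj} give $\|\sigma\|\le\|\sigma-\bar g\|\le2\Omega$. By the triangle inequality for $\rho$, $\Omega_n(z)\le\|\sigma\|+|\sigma(z)|\le4\Omega$.

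Next, let $f_0=\Im m(z)/\pi$, $H=H_{f_0}(z)$ and $u=\sqrt{f_\mu/f_0}$. Then $H^2=2-2\int u\,d\omega_z$, and $u|1-s|=\sqrt{1-|s|^2}$ a.e.\ on $\R$. Since $\int s\,d\omega_z=0$,
\[
1-\frac{H^2}2-H\Omega\le\Re\int u(1-s)\,d\omega_z\le\int\sqrt{1-|s|^2}\,d\omega_z\le1-\frac{\Omega^2}2.
\]
Hence $\Omega\le(1+\sqrt2)H$. Finally, $H_f(z)$ is the distance in $L^2(\omega_z)\oplus\R$ from the unit vector $(1,0)$ to a vector proportional to $f^{-1/2}$, which has norm one when $f=f_0$. Normalizing a vector at most doubles its distance from a unit vector, so $H\le2H_f(z)$.
\end{proof}

Apply Bessel's inequality to the first Taylor coefficient of $(m_n^+-m_n^+(z))/(m_n^+-\ol{m_n^+(z)})$, transplanted to the unit disk with $z\mapsto0$. This gives $\Im z\,|(m_n^+)'(z)|\le\Omega_n(z)\Im m_n^+(z)$. With \eqref{dY} and Lemma~\ref{osc}, we obtain
\begin{equation}\label{grad}
|\nabla F_n(z)|\le\frac{|(m_n^+)'(z)|}{\Im m_n^+(z)}\le\frac{20H_f(z)}{\Im z}.
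\end{equation}
Put $d_n(z,z')=\rho(m_n^+(z),m_n^+(z'))+|F_n(z)-F_n(z')|$. Lemma~\ref{osc} and Lemma~\ref{stop}, with $h=0$ and $\zeta=m_n^+(z)$, give
\begin{equation}\label{weak}
\omega_z\{t\mid d_n(t,z)>\lambda\}\le C\lambda^{-2}H_f(z)^2,\qquad0<\lambda\le1,
\end{equation}
with an absolute constant $C$.

\begin{proof}[Proof of Theorem~\ref{thmDini}]
Split the integral in $H_f$ into dyadic annuli around $x$. For $x\in J$ and $0<y\le1$, this gives
\[
H_{f_\mu(x)}(x+iy)\le\chi(y):=C_J\sqrt y+C_J\sum_{l\ge0}2^{-l/2}\phi(\min\{2^ly,1\}).
\]
The function $\chi$ is increasing, and $\int_0^1\chi(y)\,dy/y<\infty$ by the Dini condition. By \eqref{grad}, $m_n^+(x+iy)$ converges in the hyperbolic metric and $F_n(x+iy)$ converges as $y\downarrow0$, uniformly in $n\ge0$ and $x\in J$. In particular, \eqref{exact} holds everywhere on $J$, with $\Im m=\pi f_\mu$.

Let $x,x'\in J$ with $|x-x'|\le\delta\le1$, and put $\zeta=m_n^+(x)$, $\zeta'=m_n^+(x')$. Integrate \eqref{grad} along the broken line through $x$, $x+i\delta$, $x'+i\delta$, $x'$. This bounds both $|F_n(x)-F_n(x')|$ and the hyperbolic distance from $\zeta$ to $\zeta'$ by
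\[
40\int_0^\delta\chi(y)\frac{dy}y+20\chi(\delta),
\]
which tends to zero with $\delta$. Let $\varphi=F_n(x)-\pi\nu_n((x,\infty))$, and define $\varphi'$ in the same way at $x'$. By \eqref{exact} and \eqref{green},
\[
\pi(x-x')\sqrt{f_\mu(x)f_\mu(x')}\,K_n(x,x')=\frac{\Im\zeta'\sin\varphi\cos\varphi'-\Im\zeta\cos\varphi\sin\varphi'+\Re(\zeta'-\zeta)\sin\varphi\sin\varphi'}{\sqrt{\Im\zeta\,\Im\zeta'}}.
\]
As $\delta\downarrow0$, the right side is $\sin(\varphi-\varphi')+o(1)$, and $\varphi-\varphi'=\pi(N_n(x)-N_n(x'))+o(1)$. Both errors are uniform in $n,x,x'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmMacro}]
We have $|(m_n^+)'(z)|\le(\Im z)^{-2}$ and $\Im m_n^-(z)\ge a_n^{-2}\Im z$. So \eqref{dY} and dominated convergence show that $F_{n_k}\to F$ locally uniformly on $\C_+$. To pass to the boundary, we claim that for each $\lambda\in(0,1)$,
\begin{equation}\label{equi}
\lim_{y\downarrow0}\ \sup_n\,\bigl|\{x\in\Sac\mid d_n(x,x+iy)>\lambda\}\bigr|=0.
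\end{equation}

Fix a small $\delta>0$, and let $\Sigma_y=\{\xi\in\Sac\mid H_{f_\mu(\xi)}(\xi+iy)\le\delta\}$. Since $(\sqrt t-1)^2\le|t-1|$, we have $H_{f_\mu(\xi)}(\xi+iy)\to0$ at Lebesgue points in $\Sac$. Thus $|\Sac\setminus\Sigma_y|\to0$ as $y\downarrow0$. If $\xi\in\Sigma_y$ and $|x-\xi|\le y$, a comparison of Poisson kernels gives $H_{f_\mu(\xi)}(x+iy)\le2\delta$. So $d_n(x+iy,\xi+iy)\le80\delta\le\lambda/2$ by \eqref{grad}. By \eqref{weak}, $d_n(x,\xi+iy)\le\lambda/2$ for all $x\in[\xi-y,\xi+y]$ outside a set of measure $O(y\delta^2/\lambda^2)$. The bounded set $\Sigma_y$ can be covered by $O(1/y)$ such intervals. Hence the upper limit in \eqref{equi} is $O(\delta^2/\lambda^2)$. Letting $\delta\downarrow0$ proves the claim.

View $(m_n^+,F_n)$ as a map into the complete metric space $(\C_+,\rho)\times\R$. By \eqref{equi}, its values at $x+iy$ converge in measure on $\Sac$ as $y\downarrow0$, uniformly in $n$. For fixed $y$, they converge to $(m^+,F)(x+iy)$ along $n_k$. The two limits can therefore be interchanged. That is, $(m^+,F)(\cdot+iy)$ has a limit in measure on $\Sac$ with values in $\C_+\times\R$, and the boundary values of $(m_{n_k}^+,F_{n_k})$ converge in measure to it. Now \eqref{macrop} follows from \eqref{exact}, and \eqref{macroK} follows from \eqref{macrop} and \eqref{green}.

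On $J$, the proof of Theorem~\ref{thmDini} gives $d_n(x,x+iy)\to0$ uniformly in $n$ and $x$. The same argument then yields uniform convergence.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{corNevai}]
We may assume $|\Sac|>0$. Write $z=u+1/u$ with $|u|<1$. Then $m^+=-u$ and $m^-=1/u$, so
\[
F=\Im\int_0^u\frac{t\,dt}{1-t^2}=-\frac12\arg(1-u^2).
\]
At $x=2\cos\theta$ we have $u=e^{-i\theta}$ and $F=\theta/2-\pi/4$. With $\vartheta=\pi\nu_n((x,\infty))-\pi/4$, this gives
\[
U_n(x)=\frac1{\sqrt{\pi\sin\theta}}\binom{\cos(\vartheta+\theta/2)}{\cos(\vartheta-\theta/2)}.
\]
Both formulas now follow from Theorem~\ref{thmMacro}, using $\nu_n((x,\infty))=n-N_n(x)$.
\end{proof}

\end{document}
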